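\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ee}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Conjecture}{Conjecture}

\begin{document}
\title{Regularity bounds for parity binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Kahle and Kr\"usemann on the regularity of parity binomial edge ideals over every field, and we sharpen it in terms of the height and of the clique number. The main tool is a regularity bound for all ideals generated by bilinear forms in $n$ pairs of variables.
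\end{abstract}

\maketitle

\section*{Introduction}

Several families of ideals arise from a graph by placing two variables at each vertex and a bilinear form on each edge. The best understood are the binomial edge ideals \cite{HHHKR,Oh}, whose Castelnuovo--Mumford regularity is controlled by simple invariants of the graph. Much less is known when the determinant is replaced by a symmetric form, because odd cycles then change the structure of the ideal.

Let $K$ be a field, $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and set
\[
f_{ij}=x_iy_j-x_jy_i,\qquad g_{ij}=x_ix_j-y_iy_j .
\]
For a simple graph $G$ on $[n]=\{1,\ldots,n\}$, the \emph{binomial edge ideal} and the \emph{parity binomial edge ideal} of $G$ are
\[
J_G=(f_{ij}:\{i,j\}\in E(G)),\qquad I_G=(g_{ij}:\{i,j\}\in E(G)).
\]
The ideals $I_G$ were introduced by Kahle, Sarmiento and Windisch \cite{KSW}. Over an algebraically closed field, a linear change of variables turns $I_G$ into the Lov\'asz--Saks--Schrijver ideal of orthogonal representations in the plane and, if $\chara K\neq2$, into the permanental edge ideal \cite{HMSW}. Thus our results apply to these ideals too. Their complete intersection property was studied in \cite{CW,Ku1}, and unmixedness for cactus and chordal graphs in \cite{DJS}.

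Matsuda and Murai \cite{MaMu} proved that $\reg(S/J_G)\leq n-1$, and Kiani and Saeedi Madani \cite{KiMa} showed that only paths attain this bound. For connected graphs, Ene, Rinaldo and Terai \cite{ERT} improved it to $n-\omega(G)+1$, where $\omega(G)$ is the largest size of a clique, and used this to classify the licci binomial edge ideals. Later, LaClair \cite{La} proved that $\reg(S/J_G)\leq\height J_G$. For parity binomial edge ideals, computations led Kahle and Kr\"usemann in 2019 to the following statement; see the last remark of \cite[Section 2]{KK} and the introduction of \cite{Ku2}. Here $\ell(G)$ is the largest length of an induced path in $G$.

\begin{Conjecture}[Kahle--Kr\"usemann]
For every graph $G$ on $[n]$ one has $\ell(G)\leq \reg(S/I_G)\leq n$. The value $n$ is attained exactly by the disjoint unions of odd cycles.
\end{Conjecture}

The lower bound was proved by Kumar \cite[Corollary 3.8]{Ku2}. The upper bound holds for bipartite graphs by \cite{MaMu}, for complete graphs by Hoang and Kahle \cite{HK}, and for graphs which become bipartite after the removal of one edge by \cite[Theorems 3.4 and 3.6]{Ku2}. To our knowledge, the general case has remained open.

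In this paper we prove the upper bound and the description of the extremal graphs, in every characteristic. In fact, we show that
\[
\reg(S/I_G)\leq\height I_G\leq n\qquad\text{and}\qquad \reg(S/I_G)\leq n-\omega(G)+3 .
\]

Our starting point is the idea behind \cite[Theorem 2.1]{ERT}, which builds on \cite{KiMa,MoSh,Oh}. One adds edges between the neighbors of a vertex $v$. The new binomials are multiplied into the old ideal by $x_v$ and $y_v$, so the error involves only the other vertices. This operation does not preserve the class of parity binomial edge ideals, and we make two changes to deal with this. We allow arbitrary multigraded quadrics, and we work with the part of the quotient ring which has positive degree at $v$, where the error vanishes. The same rule for producing bilinear forms occurs in Bravyi's algorithm for quantum $2$-SAT \cite{Br}, and the separate treatment of degenerate and non-degenerate forms is also familiar in that subject \cite{JWZ}. For resolutions of multigraded truncations in general, see \cite{BCS}.

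Section~\ref{Prelim} collects notation and known results. In Section~\ref{Bound} we consider the $\ZZ^n$-grading in which $x_i$ and $y_i$ have the same degree. We prove that, for any ideal $I$ generated by $\ZZ^n$-homogeneous quadrics, an explicit truncation of $S/I$ has a linear resolution (Theorem~\ref{thm:linear}). It follows that $\reg(S/I)\leq 2n$, and that $\reg(S/I)\leq n$ if the generators are bilinear (Corollary~\ref{cor:quadrics}). By contrast, the regularity of arbitrary quadratic ideals can grow doubly exponentially \cite{Koh}.

Section~\ref{Parity} contains the proof of the conjecture and of its two refinements (Theorem~\ref{thm:main}). In Section~\ref{Licci} we deduce that $S/I_G$ is Gorenstein only if $I_G$ is a complete intersection, and we observe that the same holds for the licci property (Theorem~\ref{thm:licci}).

\section{Preliminaries}\label{Prelim}

\subsection{Regularity and truncations}
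All modules are finitely generated and graded. Regularity is taken with respect to the total degree, and $\reg 0=-\infty$. It is invariant under field extensions. We use the following standard facts without further mention; see \cite[Section 20.5 and Appendix 4]{Ei}.
\begin{itemize}
\item If $0\to M'\to M\to M''\to0$ is exact, then
\begin{gather*}
\reg M\leq\max\{\reg M',\reg M''\},\qquad \reg M'\leq\max\{\reg M,\reg M''+1\},\\
\reg M''\leq\max\{\reg M,\reg M'-1\}.
\end{gather*}
Hence an exact sequence $0\to M_p\to\cdots\to M_0\to M\to0$ gives $\reg M\leq\max_i\{\reg M_i-i\}$.
\item For modules over polynomial rings in disjoint sets of variables, $\reg(M\otimes_KN)=\reg M+\reg N$.
\item If $S_1\to S_2$ is a graded map of standard graded polynomial rings and the $S_2$-module $M$ is finitely generated over $S_1$, then $M$ has the same regularity over both rings.
\end{itemize}

We grade $S$ by $\deg x_i=\deg y_i=\ee_i$, the $i$th unit vector of $\ZZ^n$. A \emph{bilinear form} is an element of degree $\ee_i+\ee_j$ with $i\neq j$. It is \emph{degenerate} if it is a product of two linear forms. Otherwise, it becomes $f_{ij}$ after a linear change of $x_j,y_j$.

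We order $\ZZ^n$ componentwise and write $|a|=\sum a_i$ and $\supp a=\{i:a_i\neq0\}$. For $U\subseteq[n]$, let $\ee_U=\sum_{i\in U}\ee_i$ and $S_U=K[x_i,y_i:i\in U]$. The \emph{truncation} of a $\ZZ^n$-graded module $M$ at $d$ is the submodule $M_{\geq d}=\bigoplus_{a\geq d}M_a$.

\subsection{Graphs and parity binomial edge ideals}
We write $G_U$ for the subgraph induced on $U$, and $G\setminus U$ for the one induced on the complement of $U$. Let $c(G)$ be the number of connected components of $G$, and $b(G)$ the number of bipartite ones, isolated vertices included.

If $G$ is bipartite, exchanging $x_i$ and $y_i$ on one side of a bipartition turns $I_G$ into $J_G$ \cite[Corollary 6.2]{BMS}. We may therefore quote two results on binomial edge ideals in the following form.

\begin{Theorem}\label{thm:bip}
Let $G$ be a connected bipartite graph on $[n]$.
\begin{itemize}
\item[\emph{(a)}] \cite{MaMu} $\reg(S/I_G)\leq n-1$.
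\item[\emph{(b)}] \cite{Go} If $S/I_G$ is Gorenstein, then $G$ is a path.
\end{itemize}
\end{Theorem}

The minimal primes of $I_G$ were determined in \cite{KSW}. We only need the height, which is computed as follows. Over the algebraic closure of $K$, let $X_T$ be the set of zeros of $I_G$ such that $(x_i,y_i)=(0,0)$ exactly for $i\in T$. For $i,j\notin T$, the equation $g_{ij}=0$ says that $(x_j:y_j)=(y_i:x_i)$. The involution $(x:y)\mapsto(y:x)$ of $\mathbb P^1$ has one or two fixed points. So the points $(x_i:y_i)$ depend on one parameter on a bipartite component of $G\setminus T$, and have one or two possible values on any other component. Hence $\dim X_T=n-|T|+b(G\setminus T)$, and
\begin{equation}\label{eq:height}
\height I_G=\min_{T\subseteq[n]}\{n+|T|-b(G\setminus T)\}\leq n-b(G).
\end{equation}

\begin{Theorem}\label{thm:kumar}
Let $G$ be a graph on $[n]$.
\begin{itemize}
\item[\emph{(a)}] \cite{CW,Ku1} $I_G$ is a complete intersection if and only if every component of $G$ is a path or an odd cycle.
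\item[\emph{(b)}] \cite[Theorem 3.10]{Ku2} $I_G$ has no linear syzygies, that is, $\beta_{2,3}(S/I_G)=0$.
\end{itemize}
\end{Theorem}

\subsection{Licci ideals}
Two ideals $I,J$ of a regular local ring are \emph{linked} if $J=C:I$ and $I=C:J$ for some complete intersection $C\subseteq I\cap J$. An ideal is \emph{licci} if a finite chain of links joins it to a complete intersection. Let $\mm$ be the graded maximal ideal of $S$. For quadrics, the inequality of Huneke and Ulrich reads as follows.

\begin{Theorem}\cite[Corollary 5.13]{HU}\label{thm:HU}
Let $I\subset S$ be generated by quadrics. If $I_\mm$ is licci, then $S/I$ is Cohen--Macaulay and $\reg(S/I)\geq\height I-1$.
\end{Theorem}

\section{An upper bound for the regularity of multigraded quadrics}\label{Bound}

In this section we may and do assume that $K$ is algebraically closed. We call a pair $(I,d)$ \emph{admissible} if $d\geq(1,\ldots,1)$ and $I\subseteq S$ is generated by $\ZZ^n$-homogeneous elements $h$ with $|\deg h|\leq2$ and $\deg h\leq d$.

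\begin{Theorem}\label{thm:linear}
If $(I,d)$ is admissible, then $\reg (S/I)_{\geq d}\leq|d|$. In other words, $(S/I)_{\geq d}$ is zero or has a linear resolution with respect to the total degree.
\end{Theorem}

\begin{Corollary}\label{cor:quadrics}
Let $I\subset S$ be generated by $\ZZ^n$-homogeneous quadrics, and let $L$ be the set of all $i$ such that some generator has degree $2\ee_i$. Then
\[
\reg(S/I)\leq n+|L|.
\]
In particular, $\reg(S/I)\leq n$ for every ideal generated by bilinear forms.
\end{Corollary}

The ideal $(x_i^2,y_i^2:i\in[n])$ attains the bound with $L=[n]$, and the parity binomial edge ideal of an odd cycle attains it with $L=\emptyset$.

The proofs require two lemmas. The first one is the completion of a neighborhood, written for arbitrary forms.

\begin{Lemma}\label{lm:complete}
Let $I$ contain the $\ZZ^n$-homogeneous elements $p=\alpha x_v+\beta y_v$ and $p'=\alpha'x_v+\beta'y_v$, where $\alpha,\beta,\alpha',\beta'$ do not involve $x_v,y_v$. Set $h=\alpha\beta'-\alpha'\beta$. Then $(hS)_a\subseteq I$ whenever $a_v\geq1$.
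\end{Lemma}

\begin{proof}
We have $x_vh=\beta'p-\beta p'$ and $y_vh=\alpha p'-\alpha'p$. Since $h$ does not involve $x_v,y_v$, its multiples of degree $a$ lie in $(x_vh,y_vh)$.
\end{proof}

The second lemma will allow us to contract an edge. Let $n\geq 2$, $A=K[s,t]$, $S''=S_{\{3,\ldots,n\}}$ and $S'=A\otimes_K S''$. We grade $S'$ by $\ZZ\times\ZZ^{n-2}$, the first coordinate being the degree in $s,t$. Fix $d_1,d_2\geq1$ and set $D=d_1+d_2$. For a multigraded $S'$-module $N$, define
\[
\widetilde N=\bigoplus_{a_1\geq d_1,\ a_2\geq d_2,\ e\in\ZZ^{n-2}}N_{(a_1+a_2,\,e)}\,z_1^{a_1}z_2^{a_2},
\]
where the displayed summand has degree $(a_1,a_2,e)$. This is an $S$-module on which $x_i,y_i$ act as $sz_i,tz_i$ for $i=1,2$. The functor $N\mapsto\widetilde N$ is exact.

\begin{Lemma}\label{lm:split}
In this notation, the following hold.
\begin{itemize}
\item[\emph{(a)}] If $N_{(k,e)}=0$ for all $k<D-1$, then $\reg\widetilde N\leq\reg N+1$.
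\item[\emph{(b)}] If $N_{(k,e)}=0$ for all $k<D$ and a non-zero form $q\in A$ annihilates $N$, then $\reg\widetilde N\leq\reg N$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We apply the functor to the minimal free resolution of $N$. Every summand $F=S'(-k,-e)$ of this resolution has $k\geq D-1$, and it suffices to show that $\reg\widetilde F\leq k+|e|+1$. With respect to the total degree,
\[
\widetilde F\cong Q_{k-D}(-D)\otimes_KS''(-|e|),\qquad\text{where}\quad Q_j=\bigoplus_{a\in\NN^2}A_{|a|-j}\,z^a
\]
is graded by $|a|$. Thus we need $\reg Q_j\leq j+1$ for $j\geq-1$.

The ring $Q_0=S_{\{1,2\}}/(f_{12})$ has regularity $1$. Multiplication by $z_1$ identifies $Q_{-1}(-1)$ with the kernel of $Q_0\to K[x_2,y_2]$, so $\reg Q_{-1}\leq0$. For $j\geq1$, multiplication by $s$ gives an exact sequence
\[
0\to Q_j\to Q_{j-1}\to(y_1,y_2)^{j-1}K[y_1,y_2]\to0 .
\]
Hence $\reg Q_j\leq\max\{\reg Q_{j-1},j\}$, and the assertion follows by induction.

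(b) We may assume that $q$ is monic in $t$, after making the same linear change in the pairs $(s,t)$, $(x_1,y_1)$ and $(x_2,y_2)$. Then $N$ is finitely generated over $K[s]\otimes_KS''$. The definition of $\widetilde N$ also gives an exact functor from $K[s]\otimes_KS''$-modules to $K[x_1,x_2]\otimes_KS''$-modules. We apply it to the minimal free resolution of $N$ over $K[s]\otimes_KS''$. A free summand generated in degree $(k,e)$ has $k\geq D$, and it is sent to
\[
\big((x_1,x_2)^{k-D}K[x_1,x_2]\big)(-D)\otimes_KS''(-|e|),
\]
which has regularity $k+|e|$. Therefore $\reg\widetilde N\leq\reg N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We use induction on $n$, the case $n=0$ being trivial. Let $M=(S/I)_{\geq d}$, which we may assume to be non-zero. By enlarging $I$ without changing $M$, we may also assume the following.
\begin{itemize}
\item[$(*)$] If $h$ is $\ZZ^n$-homogeneous, $|\deg h|\leq2$, $\deg h\leq d$ and $(hS)_{\geq d}\subseteq I$, then $h\in I$.
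\end{itemize}
We fix generators of $I$ as in the definition of an admissible pair.

\medskip\noindent
\textbf{Case 1.} Suppose that $I$ contains a non-degenerate bilinear form. We may assume that this form is $f_{12}$. Let $\pi\colon S\to S'$ be the $S''$-algebra map with $x_1,x_2\mapsto s$ and $y_1,y_2\mapsto t$, and let $I'=\pi(I)$. For every $a=(a_1,a_2,e)\in\NN^n$, the map $\pi$ induces an isomorphism $(S/(f_{12}))_a\to S'_{(a_1+a_2,e)}$. If $a\geq d$, then $a-\deg h\in\NN^n$ for each generator $h$ of $I$, and so $\pi(I_a)=I'_{(a_1+a_2,e)}$. Consequently,
\[
M\cong\widetilde{N}\quad\text{for}\quad N=(S'/I')_{\geq(k,d_3,\ldots,d_n)}\quad\text{and any }k\leq D .
\]

If $I'\cap A=0$, we take $k=D-1\geq1$. The non-zero images of the generators of $I$ have degree at most $1$ in $s,t$, so $(I',(k,d_3,\ldots,d_n))$ is admissible. By induction $\reg N\leq|d|-1$, and Lemma~\ref{lm:split}(a) gives $\reg M\leq|d|$.

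If $I'\cap A\neq0$, we take $k=D\geq 2$. By induction $\reg N\leq|d|$, and Lemma~\ref{lm:split}(b) gives $\reg M\leq|d|$.

\medskip\noindent
\textbf{Case 2.} Suppose that all bilinear forms in $I$ are degenerate and that $I\cap S_{\{i\}}\neq0$ for some $i$, say $i=1$. Write $x,y$ for $x_1,y_1$, and let $\qq=I\cap K[x,y]$ and $S^\circ=S_{\{2,\ldots,n\}}$. Then
\[
I=\qq S+I^\circ S+(\ell_1m_1,\ldots,\ell_rm_r),
\]
where $I^\circ\subseteq S^\circ$ is generated by the generators of $I$ which do not involve $x,y$, and $\ell_k\in K[x,y]$ and $m_k\in S^\circ$ are $\ZZ^n$-homogeneous linear forms. Let $d^\circ=(d_2,\ldots,d_n)$ and set
\begin{align*}
B&=(K[x,y]/\qq)_{\geq d_1},& B_k&=\big(\ell_k\cdot K[x,y]/\qq\big)_{\geq d_1},\\
C&=(S^\circ/I^\circ)_{\geq d^\circ},& C_k&=\big(m_k\cdot S^\circ/I^\circ\big)_{\geq d^\circ}.
\end{align*}
Then $M=(B\otimes_KC)/\sum_kB_k\otimes_KC_k$.

\smallskip\noindent
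\textbf{Claim.} There is a decomposition $B=B'\oplus B''$ of graded vector spaces such that $B'$ is a submodule, $B'$ and $B/B'$ have regularity at most $d_1$, and each $B_k$ is one of $0,B',B'',B$.

\begin{proof}[Proof of the Claim]
The ideal $\qq$ is generated in degrees at most $\min\{2,d_1\}$. If it is generated by one quadric, then $d_1\geq2$ and we may assume that $\qq=(xy)$ or $\qq=(x^2)$. We take $B'=x^{d_1}K[x]$ in the first case, $B'=xy^{d_1-1}K[y]$ in the second, and $B''=y^{d_1}K[y]$ in both. If $\ell_k$ divides the quadric, then $B_k$ is $B'$ or $B''$. Otherwise $B_k=B$, since $d_1\geq2$.

In the remaining cases, $\qq$ contains a linear form, or $d_1\geq 2$ and $\qq$ is generated by two or three independent quadrics. Then $B$ is $0$, or $(K[x,y]/(\ell))_{\geq d_1}$ for a linear form $\ell$, or $K(-2)$ with $d_1=2$. Each $B_k$ is $0$ or $B$, and we take $B'=B$ and $B''=0$.
\end{proof}

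Let $C'$ be the sum of the $C_k$ with $B_k\supseteq B'$, and $C''$ the sum of the $C_k$ with $B_k\supseteq B''$. By the Claim, $\sum_kB_k\otimes C_k=(B'\otimes C')\oplus(B''\otimes C'')$. We obtain an exact sequence
\[
0\to B'\otimes_KC/C'\to M\to B/B'\otimes_KC/C''\to0 .
\]
The modules $C/C'$ and $C/C''$ are the truncations at $d^\circ$ of quotients of $S^\circ$ by $I^\circ$ and some of the forms $m_k$. By induction they have regularity at most $|d^\circ|$. Hence $\reg M\leq|d|$.

\medskip\noindent
\textbf{Case 3.} Suppose that all bilinear forms in $I$ are degenerate and that $I\cap S_{\{i\}}=0$ for all $i$. We first show that $\dim_KI_{\ee_i+\ee_j}\leq1$. Otherwise there are two independent degenerate forms of this degree whose sum is degenerate, so they have a common linear factor $m$. If, say, $m\in S_{\{j\}}$, then $x_im,y_im\in I$. Thus $m\in I$ by $(*)$, a contradiction.

Since $K$ is infinite, after a change of coordinates in each pair we may write
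\[
I=(h_{ij}:\{i,j\}\in E(\Gamma)),\qquad h_{ij}=\ell_{ij}\ell_{ji},\qquad\ell_{ij}=x_i+c_{ij}y_i,
\]
for a simple graph $\Gamma$ and scalars $c_{ij}$. Choose a monomial order with $x_i>y_i$ for all $i$, so that $\ini(h_{ij})=x_ix_j$. For distinct edges $\{i,j\}$ and $\{i,k\}$ we have
\[
x_kh_{ij}-x_jh_{ik}=c_{ji}y_jh_{ik}-c_{ki}y_kh_{ij}+(c_{ij}-c_{ik})y_i\ell_{ji}\ell_{ki}.
\]
If $c_{ij}\neq c_{ik}$, then Lemma~\ref{lm:complete} at the vertex $i$ and $(*)$ give $\ell_{ji}\ell_{ki}\in I$, so $\ell_{ji}\ell_{ki}=h_{jk}$. In either case, the right-hand side is a sum of multiples of generators with initial monomials smaller than $x_ix_jx_k$. Disjoint edges give coprime initial monomials. By Buchberger's criterion,
\[
\ini(I)=(x_ix_j:\{i,j\}\in E(\Gamma)).
\]

The Gr\"obner degeneration of $S/I$ to $S/\ini(I)$ \cite[Theorem 15.17]{Ei} is $\ZZ^n$-graded, so its truncation at $d$ is again a flat family. By semicontinuity of Betti numbers, $\reg M\leq\reg(S/\ini(I))_{\geq d}$. We filter the latter module according to the set $F$ of all $i$ such that $x_i$ divides a monomial. The factors are
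\[
\bigotimes_{i\in F}x_i(x_i,y_i)^{d_i-1}K[x_i,y_i]\ \otimes\ \bigotimes_{i\notin F}y_i^{d_i}K[y_i],
\]
where $F$ runs over the independent sets of $\Gamma$. Each factor has regularity $|d|$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadrics}]
Let $u=\ee_{[n]}+\ee_L$. We filter $S/I$ according to the componentwise minimum $e=\min\{a,u\}$, where $a$ is the multidegree. Fix $e$, let $U=\supp e$, and let $N$ be the quotient of $S_U$ by the generators of $I$ of degree at most $e$. For $d\geq e$ with support $U$ and for $P\subseteq U$, set
\[
N(d,P)=N_{\geq d}\Big/\sum_{i\in P}N_{\geq d+\ee_i}.
\]
A generator of $I$ has degree at most $a$ if and only if it has degree at most $\min\{a,u\}$. Hence the factor indexed by $e$ is $N(e,\{i\in L:e_i=1\})$.

By Theorem~\ref{thm:linear}, $\reg N(d,\emptyset)\leq|d|$. For $i\in U\setminus P$ there is an exact sequence
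\[
0\to N(d+\ee_i,P)\to N(d,P)\to N(d,P\cup\{i\})\to0 .
\]
By induction on $|P|$ we get $\reg N(d,P)\leq|d|$ for all $d$ and $P$. So every factor has regularity at most $|u|=n+|L|$.
\end{proof}

\section{The regularity of parity binomial edge ideals}\label{Parity}

For a graph $G$ with vertex set $V\subseteq[n]$ and for $U\subseteq V$, we set
\[
M(G,U)=(S_V/I_G)_{\geq\ee_U}.
\]
Thus $M(G,\emptyset)=S_V/I_G$, while Theorem~\ref{thm:linear} gives
\begin{equation}\label{eq:full}
\reg M(G,V)\leq|V|.
\end{equation}
For $v\in V\setminus U$, separating the degrees with $a_v\geq1$ from those with $a_v=0$ yields the exact sequence
\begin{equation}\label{eq:ses}
0\to M(G,U\cup\{v\})\to M(G,U)\to M(G\setminus v,U)\to0 .
\end{equation}

We prepare the main theorem with three lemmas on these modules. Recall that $A=K[s,t]$, and let $\bar A=A/(s^2-t^2)$. For a graded $A$-module $B$, let
\[
\Sigma(B;V,U)=\bigoplus_{a\in\NN^V,\ a\geq\ee_U}B_{|a|}\,z^a,
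\]
where $x_i,y_i$ act as $sz_i,tz_i$. This construction is exact in $B$. The ring $\Sigma(A;V,\emptyset)$ is the Segre ring $S_V/(f_{ij}:i,j\in V)$, which has regularity at most $1$. Applying Lemma~\ref{lm:split}(a) repeatedly with $d_1=d_2=1$, we obtain
\begin{equation}\label{eq:sigma}
\reg\Sigma(B;V,V)\leq\reg B_{\geq1}+|V|-1\qquad(V\neq\emptyset).
\end{equation}

The isomorphisms in the next lemma are truncated versions of the description of the saturation of $I_G$ by even and odd walks in \cite{KSW}.

\begin{Lemma}\label{lm:dom}
Let $U\subseteq V$ be non-empty. Assume that $G_U$ is connected and that every vertex outside $U$ has a neighbor in $U$.
\begin{itemize}
\item[\emph{(a)}] If $G$ is bipartite, then $M(G,U)\cong\Sigma(A;V,U)$ after exchanging $x_i$ and $y_i$ on one side of the bipartition. Moreover, $\reg M(G,U)\leq|U|+1$.
\item[\emph{(b)}] If $G_U$ is not bipartite, then $M(G,U)\cong\Sigma(\bar A;V,U)$, and there is an exact sequence
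\[
0\to L^-\to M(G,U)\to L^+\to0,
\]
where $L^\pm=z^{\ee_U}K[z_i:i\in V]$, with $x_i$ acting as $z_i$ and $y_i$ as $\pm z_i$. In particular, $\reg M(G,U)\leq|U|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\hat I$ be the largest multigraded ideal which agrees with $I_G$ in all degrees $a\geq\ee_U$. Let $v\in U$ and $i,j\neq v$, where $i=j$ is allowed. Lemma~\ref{lm:complete} gives the following rules at $v$:
\[
g_{iv},g_{jv}\in\hat I\Rightarrow f_{ij}\in\hat I,\qquad
f_{iv},f_{jv}\in\hat I\Rightarrow f_{ij}\in\hat I,\qquad
g_{iv},f_{jv}\in\hat I\Rightarrow g_{ij}\in\hat I .
\]
Any two distinct vertices $i,j$ are joined by a path whose inner vertices lie in $U$. By induction along the path, $g_{ij}\in\hat I$ if its length is odd, and $f_{ij}\in\hat I$ if its length is even.

(a) After the exchange of variables, these forms become $\pm f_{ij}$. Thus $I_G\subseteq(f_{ij}:i,j\in V)\subseteq\hat I$ in the new variables, which proves the isomorphism. The modules $\Sigma(A;V,U)$, for arbitrary $U\subseteq V$, fit into exact sequences like \eqref{eq:ses}. Hence
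\[
\reg\Sigma(A;V,U\cup\{v\})\leq\max\{\reg\Sigma(A;V,U),\ \reg\Sigma(A;V\setminus\{v\},U)+1\},
\]
and the bound follows by induction on $|U|$, starting from the Segre ring.

(b) Let $p,q$ be consecutive vertices of an odd cycle of $G_U$. Then $f_{pq},g_{pq}\in\hat I$. For $w\neq p,q$, one of $f_{wq},g_{wq}$ lies in $\hat I$, so the rules at $q$ give $f_{pw},g_{pw}\in\hat I$. They also give $g_{pp}\in\hat I$. The rules at $p$ now show that $f_{ij},g_{ij}\in\hat I$ for all $i,j\in V$. The image of $g_{ij}$ in the Segre ring is $(s^2-t^2)z_iz_j$, so the quotient of $S_V$ by all these forms is $\Sigma(\bar A;V,\emptyset)$. This proves the isomorphism. The exact sequence comes from
\[
0\to(A/(s+t))(-1)\xrightarrow{\ s-t\ }\bar A\to A/(s-t)\to0,
\]
which is exact in every characteristic.
\end{proof}

The following estimate will give the bound by the height.

\begin{Lemma}\label{lm:phi}
For every graph $G$ on $V$ and every $U\subseteq V$,
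\[
\reg M(G,U)\leq\varphi(G,U):=|V|-b(G\setminus U)+c(G_U).
\]
\end{Lemma}

\begin{proof}
We use induction on $|V\setminus U|$. Both sides are additive over the components of $G$, so we may assume that $G$ is connected. If $U=V$, we use \eqref{eq:full}. If $U=\emptyset$, we use Theorem~\ref{thm:bip}(a) when $G$ is bipartite and Corollary~\ref{cor:quadrics} otherwise. Now let $\emptyset\neq U\neq V$. By \eqref{eq:ses}, it suffices to find $v\notin U$ such that $M(G,U\cup\{v\})$ and $M(G\setminus v,U)$ have regularity at most $\varphi(G,U)$.

\smallskip\noindent
\emph{Case 1.} The graph $G\setminus U$ has a component with at least two vertices. Choose $v$ in this component with a neighbor in $U$. Then $b(G\setminus(U\cup\{v\}))\geq b(G\setminus U)$ and $c(G_{U\cup\{v\}})\leq c(G_U)$. So $\varphi(G,U\cup\{v\})$ and $\varphi(G\setminus v,U)$ are at most $\varphi(G,U)$, and the inductive hypothesis applies.

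\smallskip\noindent
\emph{Case 2.} The graph $G\setminus U$ has no edges and $G_U$ is disconnected. Since $G$ is connected, some $v\notin U$ has neighbors in two components of $G_U$. Then $b(G\setminus(U\cup\{v\}))=b(G\setminus U)-1$ and $c(G_{U\cup\{v\}})\leq c(G_U)-1$. We conclude as in Case 1.

\smallskip\noindent
\emph{Case 3.} The graph $G\setminus U$ has no edges and $G_U$ is connected. Then $\varphi(G,U)=|U|+1$, and every vertex outside $U$ has a neighbor in $U$. If $G$ is bipartite, Lemma~\ref{lm:dom}(a) gives the result directly. If not, then $G_{U\cup\{v\}}$ is non-bipartite for some $v\notin U$, since otherwise the bipartition of $G_U$ would extend to $G$. Lemma~\ref{lm:dom}(b) gives $\reg M(G,U\cup\{v\})\leq|U|+1$, and by induction $\reg M(G\setminus v,U)\leq\varphi(G\setminus v,U)=|U|+1$.
\end{proof}

For the bound by the clique number, we need to allow $G_U$ to be disconnected in Lemma~\ref{lm:dom}(b).

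\begin{Lemma}\label{lm:odd}
Assume that $G_U$ has a non-bipartite component, with vertex set $U_0$, such that every vertex outside $U$ has a neighbor in $U_0$. Then $\reg M(G,U)\leq|U|$.
\end{Lemma}

\begin{proof}
Let $U_1,\ldots,U_k$ be the vertex sets of the other components of $G_U$, let $U'$ be their union, and let $Y=V\setminus U'$. Let $N_j\subseteq V\setminus U$ be the set of vertices outside $U$ with a neighbor in $U_j$. Set $R'=S_{U'}/I_{G_{U'}}$, and let $\mathfrak a$ be generated by the $g_{uv}$ for the edges $\{u,v\}$ with $u\in Y$ and $v\in U'$. On multigraded $S_Y$-modules, consider the right exact functor
\[
F(L)=\big((L\otimes_KR')/\mathfrak a(L\otimes_KR')\big)_{\geq\ee_{U'}} .
\]
Take $L=M(G_Y,U_0)$. The generators of $\mathfrak a$ involve no vertex of $U_0$, so $F(L)=M(G,U)$. Lemma~\ref{lm:dom}(b), applied to $G_Y$ and $U_0$, yields an exact sequence
\begin{equation}\label{eq:F}
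F(L^-)\to M(G,U)\to F(L^+)\to0 .
\end{equation}

We describe the outer terms. By Lemma~\ref{lm:dom}, the module $P_j=M(G_{U_j},U_j)$ is $\Sigma(B_j;U_j,U_j)$ with $B_j=A$ or $B_j=\bar A$. The exchange of variables used there changes $x_v\mp y_v$ at most by a sign. Hence, for any $v\in U_j$, the multiples of $x_v\mp y_v$ in $S_{U_j}/I_{G_{U_j}}$ which lie in $P_j$ form the submodule
\[
P_j^\pm=\Sigma((s\mp t)B_j;U_j,U_j).
\]
By \eqref{eq:sigma}, both $P_j^\pm$ and $P_j/P_j^\pm$ have regularity at most $|U_j|$. The latter module has dimension one in each degree $\geq\ee_{U_j}$.

The form $g_{uv}$ acts on $L^\pm\otimes R'$ as $z_u(x_v\mp y_v)$. Therefore, for $a\geq\ee_U$, the space $F(L^\pm)_a$ is the part of degree $a$ of
\begin{equation}\label{eq:pieces}
L^\pm\otimes\bigotimes_{N_j\cap\,\supp a=\emptyset}P_j\ \otimes\bigotimes_{N_j\cap\,\supp a\neq\emptyset}P_j/P_j^\pm .
\end{equation}
On the other hand, $M(G,U)_a$ is a tensor product over the components of $G_{\supp a}$. These are the sets $U_j$ with $N_j\cap\supp a=\emptyset$, and one non-bipartite component containing $U_0$. The latter contributes a factor of dimension $2$, by Lemma~\ref{lm:dom}(b). Thus
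\[
\dim_KM(G,U)_a=\dim_KF(L^-)_a+\dim_KF(L^+)_a,
\]
and the first map in \eqref{eq:F} is injective.

Finally, $F(L^\pm)$ is a quotient of $L^\pm\otimes P_1\otimes\cdots\otimes P_k$, so the submodules $P_j^\pm\subseteq P_j$ induce a filtration on it. Reading \eqref{eq:pieces} degree by degree, we see that the factors are
\[
L^\pm\big/\big(z_u:u\in\textstyle\bigcup_{j\in J}N_j\big)L^\pm\ \otimes\ \displaystyle\bigotimes_{j\in J}P_j^\pm\ \otimes\ \bigotimes_{j\notin J}P_j/P_j^\pm,\qquad J\subseteq\{1,\ldots,k\}.
\]
Each of them has regularity at most $|U_0|+|U_1|+\cdots+|U_k|=|U|$.
\end{proof}

We are ready to prove the conjecture in its sharpened form.

\begin{Theorem}\label{thm:main}
Let $G$ be a graph on $[n]$ and let $K$ be any field. Then:
\begin{itemize}
\item[\emph{(a)}] $\reg(S/I_G)\leq\height I_G\leq n$;
\item[\emph{(b)}] $\reg(S/I_G)\leq n-\omega(G)+3$;
\item[\emph{(c)}] $\reg(S/I_G)=n$ if and only if $G$ is a disjoint union of odd cycles.
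\end{itemize}
\end{Theorem}

\begin{proof}
(a) Let $T\subseteq[n]$. Applying \eqref{eq:ses} to each vertex of $T$ in turn, we get a filtration of $S/I_G$ with factors $M(G\setminus(T\setminus U),U)$, where $U\subseteq T$. By Lemma~\ref{lm:phi}, such a factor has regularity at most
\[
n-|T\setminus U|-b(G\setminus T)+c(G_U)\leq n+|T|-b(G\setminus T).
\]
Now minimize over $T$ and use \eqref{eq:height}.

(b) We show that, for every graph $G$ on $V$, every clique $W$ of $G$ and every $U\subseteq W$ with $|U|\leq3$,
\[
\reg M(G,U)\leq|V\setminus W|+3 .
\]
The case $U=\emptyset$ gives (b). We use induction on $|W\setminus U|$.

Suppose that $U=W$ or $|U|=3$. Applying \eqref{eq:ses} to the vertices outside $W$, we filter $M(G,U)$ with factors $M(G_{W\cup U'},U\cup U')$, where $U'\subseteq V\setminus W$. Such a factor has regularity at most $|U|+|U'|\leq|V\setminus W|+3$. Indeed, if $U=W$, this is \eqref{eq:full}. If $|U|=3$, it follows from Lemma~\ref{lm:odd}, because every vertex of $W\setminus U$ is adjacent to the triangle $U$.

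Otherwise, choose $v\in W\setminus U$. The inductive hypothesis applies to $(G,W,U\cup\{v\})$ and to $(G\setminus v,W\setminus\{v\},U)$, and we conclude by \eqref{eq:ses}.

(c) Regularity is additive over components, so by (a) we may assume that $G$ is connected. If $G$ is an odd cycle, then $I_G$ is a complete intersection of $n$ quadrics by Theorem~\ref{thm:kumar}(a), and $\reg(S/I_G)=n$. If $G$ is bipartite, then $\reg(S/I_G)\leq n-1$ by Theorem~\ref{thm:bip}(a).

In the remaining case, let $C$ be a shortest odd cycle of $G$. It is an induced cycle, so it misses some vertex. Let $u$ be a vertex at maximal distance from $C$. Every other vertex is joined to $C$ by a path avoiding $u$, so $G\setminus u$ is connected and non-bipartite. Set $U=[n]\setminus\{u\}$. By Lemma~\ref{lm:dom}(b), the submodule $M(G,U)$ of $S/I_G$ has regularity at most $n-1$. We filter the quotient by the support of the multidegree. The factors are the modules $M(G_Z,Z)$ with $Z\not\supseteq U$, and by \eqref{eq:full} they have regularity at most $|Z|\leq n-1$. Hence $\reg(S/I_G)\leq n-1$.
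\end{proof}

For complete graphs on $n\geq3$ vertices, (b) is an equality by \cite{HK}. The theorem also gives exact values for graphs which are not close to being complete or bipartite.

\begin{Corollary}
If $G$ is a graph on $[n]$ with an induced odd cycle of length $n-1$, then $\reg(S/I_G)=n-1$.
\end{Corollary}

\begin{proof}
Regularity does not increase on passing to an induced subgraph \cite[Theorem 3.7]{Ku2}, so $\reg(S/I_G)\geq n-1$. Theorem~\ref{thm:main} gives the opposite inequality.
\end{proof}

\section{Licci and Gorenstein parity binomial edge ideals}\label{Licci}

By \cite{ERT}, a triangle with paths attached to its vertices has a licci binomial edge ideal which is not a complete intersection. There is no such example among parity binomial edge ideals. This follows quickly from Theorems~\ref{thm:kumar} and \ref{thm:HU}; see \cite{MMM} for a general study of licci ideals generated by quadrics. The main point of the next theorem is the Gorenstein property for non-bipartite graphs, where we use Theorem~\ref{thm:main}.

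\begin{Theorem}\label{thm:licci}
For a graph $G$ on $[n]$ with at least one edge, the following are equivalent:
\begin{itemize}
\item[\emph{(i)}] $(I_G)_\mm\subset S_\mm$ is licci.
\item[\emph{(ii)}] $S/I_G$ is Cohen--Macaulay and $\reg(S/I_G)\geq\height I_G-1$.
\item[\emph{(iii)}] $S/I_G$ is Gorenstein.
\item[\emph{(iv)}] Every component of $G$ is a path or an odd cycle.
\end{itemize}
\end{Theorem}

\begin{proof}
Set $R=S/I_G$. By Theorem~\ref{thm:kumar}(a), condition (iv) says that $I_G$ is a complete intersection, so it implies (i) and (iii). Theorem~\ref{thm:HU} gives (i) $\Rightarrow$ (ii). Recall that, if $R$ is Cohen--Macaulay, its canonical module $\omega_R$ has initial degree $\dim R-\reg R$.

(ii) $\Rightarrow$ (iv). We may assume that $K$ is infinite. Let $h=\height I_G$, and let $C\subseteq I_G$ be generated by a regular sequence of $h$ quadrics. Then $\omega_R\cong((C:I_G)/C)(2h-2n)$, so $(C:I_G)/C$ has initial degree $h-\reg R\leq1$. Suppose that $C\neq I_G$. Then $\ell I_G\subseteq C$ for some non-zero linear form $\ell$. For a quadric $q\in I_G\setminus C$, the relation $\ell q\in C$ gives a non-zero linear syzygy of $I_G$. This contradicts Theorem~\ref{thm:kumar}(b).

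(iii) $\Rightarrow$ (iv). The ring $R$ is the tensor product of the rings of the components of $G$, and these are Gorenstein as well. By Theorem~\ref{thm:bip}(b), we may assume that $G$ is connected and non-bipartite.

We first reduce to $K=\mathbb Q$. Since the $g_{ij}$ are differences of monomials, the corresponding quotient of $\ZZ[x_1,\ldots,y_n]$ is a free abelian group in each degree. So the Hilbert function of $R$ does not depend on the field, and the Betti numbers over $\mathbb Q$ are at most those over $K$. It follows that $R$ is also Gorenstein over $\mathbb Q$.

The set $X_\emptyset$ of Section~\ref{Prelim} is open in the zero set of $I_G$ and has dimension $n$. As $R$ is equidimensional, $\dim R=n$. In the variables $u_i=x_i+y_i$ and $w_i=x_i-y_i$, we have $2g_{ij}=u_iw_j+u_jw_i$. Thus $R$ is bigraded by $\deg u_i=(1,0)$ and $\deg w_i=(0,1)$, and $K[u]=K[u_1,\ldots,u_n]$ is a quotient of $R$ of the same dimension. Hence
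\[
K[u](-n,0)=\omega_{K[u]}\cong\Hom_R(K[u],\omega_R)\subseteq\omega_R .
\]
So $\omega_R$ is non-zero in bidegree $(n,0)$ and, by symmetry, in bidegree $(0,n)$. It is generated by one element, whose bidegree $(\alpha,\beta)$ must therefore satisfy $\alpha\leq0$ and $\beta\leq0$. We get $\reg R=n-\alpha-\beta\geq n$, and Theorem~\ref{thm:main} shows that $G$ is an odd cycle.
\end{proof}

\end{document}
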